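\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ok}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\Hs}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[Effective membership on singular varieties]
{A short proof of an effective membership theorem on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

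\begin{document}

\begin{abstract}
Andersson and Wulcan used residue currents to bound the degrees needed
to represent an element of a polynomial ideal on a singular subvariety
of $\C^N$. We derive their estimate from a depth count, B\'ezout's
theorem and the Koszul complex. The argument needs fewer hypotheses,
and it removes a factor from the bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider polynomials $F_1,\ldots,F_m$ and a reduced variety
$V\subset\C^N$ of pure dimension $n$. A polynomial $\Phi$ lies in the
ideal $(F_j)$ on $V$ if there are polynomials $Q_j$ with
\begin{equation}\label{div}
F_1Q_1+\cdots+F_mQ_m=\Phi\quad\text{on }V,
\end{equation}
and the effective membership problem asks how small the degrees of the
$F_jQ_j$ can be made. Without further assumptions the answer is doubly
exponential in $N$, by Hermann, \cite{Her}, and Mayr and Meyer,
\cite{MM}. The classical theorems of Macaulay, \cite{Mac}, and Max
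Noether, \cite{Noe}, give far better bounds in $\C^n$ when the $F_j$
have no common projective zeros, or form a complete intersection with
no zeros at infinity. Andersson and Wulcan, \cite{AW}, found a common
extension of the two to singular varieties. The purpose of this note is
to give it a short algebraic proof.

\smallskip

Let $X\subset\PP^N$ be the closure of $V$, let $J_X$ be its ideal in
$S=\C[z_0,\ldots,z_N]$, and put $X_\infty=X\cap\{z_0=0\}$. We write
$\reg X=\reg(S/J_X)+1$ for the Castelnuovo--Mumford regularity. Fix
integers $d_1\ge\cdots\ge d_m\ge1$ with $\deg F_j\le d_j$, and set
\[
\mu=\min(m,n),\qquad
\beta=\sum_{j=1}^{\min(m,n+1)}(d_j-1)+\reg X.
\]
The $d_j$-homogenizations $f_j$ of the $F_j$ generate an ideal sheaf
$\J\subset\Ok_X$, which defines a subscheme $Z\subset X$. Codimensions
are taken in $X$, and the empty set has infinite codimension.

Two more notions enter the statement. First, $X^0$ is the singular
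locus of $X$, and for $\ell\ge1$ the \emph{BEF-variety} $X^\ell$ is the
set where the $(N-n+\ell)$th map in a locally free resolution of
$\Ok_X$ over $\PP^N$ drops rank. Second, let $\nu\colon X_+\to X$ be
the normalized blow-up of $\J$, with exceptional divisor
$W=\sum r_iW_i$. The sets $Z_i=\nu(W_i)$ are the \emph{distinguished
varieties}, and $c_\infty$ is the largest codimension of a $Z_i$
contained in $X_\infty$. If there is none, $d^{c_\infty}$ means $0$.

\begin{thm}[{\cite[Theorem~1.6]{AW}}]\label{aw}
Let $d_1=\cdots=d_m=d$. Suppose that
\begin{equation}\label{proper}
\codim Z\ge m,
\end{equation}
and that
\begin{equation}\label{bef}
\codim(Z\cap X^\ell)\ge m+\ell+1
\end{equation}
for all $\ell\ge0$. Then for every $\Phi$ in $(F_j)$ on $V$, equation
\eqref{div} has a solution with
\begin{equation}\label{awbound}
\deg(F_jQ_j)\le\max(\deg\Phi+\mu d^{c_\infty}\deg X,\ \beta).
\end{equation}
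If $S/J_X$ is Cohen--Macaulay and $m\le n$, the entry $\beta$ can be
omitted.
\end{thm}

For the wording of the last sentence, see Remark~\ref{local}. We will
prove the following stronger statement, in which neither the singular
locus nor the blow-up appears.

\begin{thm}\label{main}
Suppose that \eqref{proper} holds, and that \eqref{bef} holds for
$\ell\ge1$. Put $e=d_1\cdots d_m\deg X$ if some irreducible component
of $Z$ lies in $X_\infty$, and $e=0$ otherwise. Then for every $\Phi$
in $(F_j)$ on $V$, equation \eqref{div} has a solution with
\[
\deg(F_jQ_j)\le\max(\deg\Phi+e,\ \beta).
\]
If $S/J_X$ is Cohen--Macaulay and $m\le n$, the entry $\beta$ can be
omitted.
\end{thm}

Theorem~\ref{aw} is an immediate consequence. Indeed, a component of
$Z$ in $X_\infty$ has codimension at least $m$, and it is a
distinguished variety because $\nu$ maps $W$ onto $Z$. So either $e=0$,
or $c_\infty\ge m=\mu$ and $e\le d^{c_\infty}\deg X$. In particular the
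factor $\mu$ in \eqref{awbound} is superfluous.

The case $d_j=\deg F_j$, $e=0$ contains the theorems of Macaulay and
Noether type in \cite[Theorems~1.1, 1.2 and~1.4]{AW}. There $Z$ is
either empty or the closure of a subset of $V$ of codimension at least
$m$, so \eqref{proper} holds. (If some $F_j$ is a nonzero constant,
there is nothing to prove.) The one remaining theorem of \cite{AW} is
treated in Remark~\ref{sat}.

\smallskip

The idea of the proof is that \eqref{bef} is a condition on depth. It
makes $f_1,\ldots,f_m$ a regular sequence along $Z$ and rules out
embedded components. Membership in $\J$ can therefore be tested in the
Artinian local rings at the generic points of $Z$, whose lengths are
bounded by B\'ezout's theorem. The Koszul complex then turns local
membership into a global solution.

\begin{ex}
The number $e$ cannot be lowered, as an example of Koll\'ar,
\cite{Kol}, shows. Let $V=\C^n$ and $2\le m\le n$, and take
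\[
f_1=z_1^{d_1},\qquad
f_j=z_{j-1}z_m^{d_j-1}-z_j^{d_j}\quad(1<j<m),\qquad
f_m=z_{m-1}z_m^{d_m-1}-z_0^{d_m}.
\]
The zero set is $\{z_0=\cdots=z_{m-1}=0\}$, so Theorem~\ref{main}
applies to $\Phi=1$. Putting $z_m=1$ and eliminating
$z_1,\ldots,z_{m-1}$, we see that $z_0^\rho\in(f_j)$ forces
$\rho\ge d_1\cdots d_m$.
\end{ex}

\begin{remark}\label{local}
The last part of Theorem~\ref{aw} is printed in \cite{AW} with the
words ``locally Cohen--Macaulay''. Its proof there uses a free
resolution of $S/J_X$ of length $N-n$, which is the hypothesis stated
above. The local condition is not enough. The curve
$V=\{(t,t^3,t^4)\}\subset\C^3$ has smooth closure, and $F=x_3^2-1$ has
no zero at infinity on it. The cubic $\Phi=x_2^2x_3-x_1^2$ equals
$t^2F$ on $V$, but $t^2$ is not the restriction of a polynomial of
degree at most $1$. Hence $\deg(FQ)>\deg\Phi$ for every solution $Q$.
\end{remark}

The proof in \cite{AW} uses \eqref{proper} only over $V$, and
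\cite[Example~1.7]{AW} applies the result in that generality. For
$V=\C^n$ this version goes back to Andersson and G\"otmark,
\cite[Theorem~1.3]{AG}. It allows $Z$ to have excess dimension at
infinity, and our method covers it as well.

\begin{thm}\label{excess}
Theorem~\ref{aw} remains true if \eqref{proper} is weakened to
$\codim(Z\cap V)\ge m$.
\end{thm}

Here we do not remove the factor $\mu$, and we use Hironaka's
principalization theorem. Neither that theorem nor Section~\ref{dist}
is needed for Theorems~\ref{aw} and~\ref{main}.

\smallskip

The proof of Theorem~\ref{aw} in \cite{AW} rests on pseudomeromorphic
currents, the structure form of $X$, and an analysis of a residue
current on $X_+$. In \cite[Remark~6.2]{AW} the authors sketch algebraic
proofs of their Theorems~1.1 and~1.2 and of half of their Theorem~1.5,
and they suggest that Theorem~1.4 should have one too. For
Theorem~\ref{aw} they regard the residues as more essential. Our
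Lemma~\ref{depth} takes the place of their induction over the
BEF-varieties.

The tools used below are all known. Bounding an exponent by a length,
and the length by B\'ezout's theorem, is familiar from Koll\'ar's
Nullstellensatz, \cite{Kol}. For related bounds see Dickenstein and
Sessa, \cite{DS}, on complete intersections in $\C^n$, and Sombra,
\cite{Som}, on Cohen--Macaulay graded rings. Li, Meng, Su and Zhu,
\cite{LMSZ}, recently obtained sharp Nullstellensatz exponents on
projective Cohen--Macaulay schemes; they too annihilate a pure sheaf by
means of its generic lengths. The twisted Koszul complex in the proof
of Theorem~\ref{excess} comes from work on the Brian\c con--Skoda
theorem, see \cite{LT,EL}. The idea of mapping it into the untwisted
complex, so that no vanishing theorem is needed for the twisted terms,
is taken from Ma, McDonald, R.G.\ and Schwede, \cite{MMRS}.

\section{Depth along the zero set}

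From now on, points are points of schemes, and
$\codim p=\dim\Ok_{X,p}$ is the codimension of the closure of $p$. The
$k$th map in a locally free resolution of $\Ok_X$ drops rank at $p$
exactly when $\Ok_{X,p}$ has projective dimension at least $k$ over
$\Ok_{\PP^N,p}$. By the Auslander--Buchsbaum formula,
\cite[Theorem~1.3.3]{BH}, this projective dimension is
$N-n+\codim p-\depth\Ok_{X,p}$. Thus
\begin{equation}\label{ab}
X^\ell=\{p\in X:\ \depth\Ok_{X,p}\le\codim p-\ell\},\qquad\ell\ge1.
\end{equation}

We use two standard facts about a proper ideal $I=(a_1,\ldots,a_m)$ in
a Noetherian local ring $R$, see \cite[Proposition~1.2.10 and
Corollary~1.6.19]{BH}. The grade of $I$ is the minimum of
$\depth R_\p$ over the primes $\p\supset I$. If the grade is at least
$m$, then $a_1,\ldots,a_m$ is a regular sequence, and its Koszul
complex resolves $R/I$.

\begin{lma}\label{depth}
Suppose that \eqref{bef} holds for $\ell\ge1$. Then
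\begin{equation}\label{serre}
\depth\Ok_{X,p}\ge\min(\codim p,\ m+1),\qquad p\in Z.
\end{equation}
If moreover $U\subset X$ is open and $\codim(Z\cap U)\ge m$, then
$f_1,\ldots,f_m$ is a regular sequence at each point of $Z\cap U$, and
all associated points of $Z\cap U$ have codimension $m$.
\end{lma}

\begin{proof}
Let $p\in Z$ and $\ell=\codim p-\depth\Ok_{X,p}$. If $\ell=0$, then
\eqref{serre} is clear. Otherwise $p\in Z\cap X^\ell$ by \eqref{ab}, so
$\codim p\ge m+\ell+1$, which says that $\depth\Ok_{X,p}\ge m+1$.

By \eqref{serre}, $\Ok_X$ has depth at least $m$ at all points of
$Z\cap U$. Hence $\J_p$ has grade at least $m$ for $p\in Z\cap U$, and
the $f_j$ form a regular sequence there. Consequently
$\depth\Ok_{Z,p}=\depth\Ok_{X,p}-m$. At an associated point of $Z$ the
left hand side is zero, and then \eqref{serre} gives $\codim p=m$.
\end{proof}

\section{From local to global division}

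For an integer $\rho$, let $(K_\bullet,\delta)$ be the Koszul complex
of $f_1,\ldots,f_m$ on $X$, twisted by $\Ok(\rho)$. Thus
\[
K_k=\bigoplus_{|I|=k}\Ok_X(\rho-d_I),\qquad d_I=\sum_{i\in I}d_i,
\]
where $I\subset\{1,\ldots,m\}$, and $\delta K_1=\J(\rho)$. The complex
is exact outside $Z$.

\begin{lma}\label{vanish}
Suppose that $\rho\ge\beta$, or that $S/J_X$ is Cohen--Macaulay and
$m\le n$. Then $H^k(X,K_{k+1})=0$ for $k\ge1$, and every global section
of $K_1$ is given by forms $q_j\in S$ of degrees $\rho-d_j$.
\end{lma}

\begin{proof}
Let $A=S/J_X$ and $\m=(z_0,\ldots,z_N)$. The local cohomology group
$H^k_\m(A)_s$ is the cokernel of $A_s\to H^0(X,\Ok_X(s))$ if $k=1$, and
it is $H^{k-1}(X,\Ok_X(s))$ if $k\ge2$. It vanishes if $k>n+1$, if
$s\ge\reg X-k$, or if $A$ is Cohen--Macaulay and $k\le n$; see
\cite[Chapter~4 and Appendix~1]{Eis}. We need it to vanish for
$s=\rho-d_I$ and $|I|=k\le\min(m,n+1)$. This is clear in the
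Cohen--Macaulay case. In the other case,
\[
\rho-d_I\ge\beta-\sum_{i\in I}(d_i-1)-k\ge\reg X-k.\qedhere
\]
\end{proof}

For Theorem~\ref{main} we only need the next lemma when
$C'_\bullet=C_\bullet$ is a resolution, in which case it is the usual
diagram chase. We write $\Hs_k$ for homology sheaves.

\begin{lma}\label{chase}
Let $0\to C_m\to\cdots\to C_0$ be a complex of sheaves on a space $Y$,
with differential $\delta$, and let $C'_\bullet$ be a subcomplex.
Suppose that
\[
H^k(Y,C_{k+1})=0\quad\text{and}\quad H^k(Y,\Hs_k(C'_\bullet))=0,
\qquad k\ge1.
\]
Then each global section of the sheaf $\delta C'_1$ equals $\delta q$
for some $q\in H^0(Y,C_1)$.
\end{lma}

\begin{proof}
Let $B_k\subset N_k\subset C_k$ be the boundaries and the cycles, and
define $B'_k\subset N'_k$ likewise. We show by descending induction
that $H^k(N'_k)\to H^k(N_k)$ is zero for $k\ge1$. This is trivial for
$k>m$. Assume it for $k+1$, where $k\ge0$, and compare the exact
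sequence
\[
0\to N_{k+1}\to C_{k+1}\to B_k\to0
\]
with its primed version. The connecting map kills the image of
$H^k(B'_k)$ in $H^k(B_k)$, so this image comes from $H^k(C_{k+1})$. If
$k\ge1$, the image is therefore zero. Since $H^k(B'_k)\to H^k(N'_k)$ is
onto by hypothesis, this completes the induction step. For $k=0$ we
have obtained the assertion of the lemma.
\end{proof}

\section{Distinguished varieties}\label{dist}

For Theorem~\ref{excess} we need a bound on the coefficients of
$W=\sum r_iW_i$. It is a weak form of \cite[Proposition~3.1]{EL}, and
we recall the argument since $X$ may be singular.

\begin{lma}\label{mult}
If $d_1=\cdots=d_m=d$ and $\codim Z\ge1$, then
$r_i\le d^{\codim Z_i}\deg X$.
\end{lma}

\begin{proof}
Let $H$ be the pullback to $X_+$ of the hyperplane class, and let
$M=dH-W$. Both classes are globally generated, the second one by the
$f_j$, and $M$ is ample on the fibres of $\nu$. Hence
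\[
d^n\deg X\ge(dH)^n-M^n=\sum_i\sum_{a=0}^{n-1}
r_i\,d^a\,(H^a\cdot M^{n-1-a}\cdot W_i),
\]
and all terms are nonnegative. For $a=\dim Z_i$ the intersection number
is $\deg Z_i$ times the $M$-degree of a general fibre of $W_i\to Z_i$,
so it is at least $1$. Thus $r_id^a\le d^n\deg X$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be the asserted bound, and let $\phi$ be the
$\rho$-homogenization of $\Phi$. Then $z_0^e$ divides $\phi$. By
Lemma~\ref{depth} with $U=X$, the complex $K_\bullet$ resolves
$\Ok_Z(\rho)$, and $Z$ is empty or of pure codimension $m$ without
embedded points.

We claim that $\phi$ is a section of $\J(\rho)$. As there are no
embedded points, it is enough to see that $\phi$ vanishes in
$\Ok_{Z,p}$ for each generic point $p$ of $Z$. If $p\in V$, this holds
because $\Phi$ is in $(F_j)$ on $V$. Suppose that $p\in X_\infty$. The
resolution $K_\bullet$ shows that the Hilbert polynomial of $Z$ is
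obtained from that of $X$ by taking successive differences with steps
$d_1,\ldots,d_m$. This gives B\'ezout's formula
$\deg Z=d_1\cdots d_m\deg X=e$. The component with generic point $p$
contributes $\length(\Ok_{Z,p})\cdot\deg\overline{\{p\}}$ to $\deg Z$,
so $\length(\Ok_{Z,p})\le e$. Since $z_0$ lies in the maximal ideal of
this Artinian ring, $z_0^e$ vanishes in it. The claim follows.

By Lemma~\ref{vanish}, and Lemma~\ref{chase} with
$C'_\bullet=C_\bullet=K_\bullet$, there are forms $q_j$ of degrees
$\rho-d_j$ such that $\phi=\sum f_jq_j$ on $X$. Setting $z_0=1$ gives
\eqref{div} with $\deg(F_jQ_j)\le\rho$.
\end{proof}

This also proves Theorem~\ref{aw}. When $Z$ has excess dimension at
infinity, $K_\bullet$ is no longer a resolution. We then replace it by
a subcomplex on a blow-up.

\begin{proof}[Proof of Theorem~\ref{excess}]
We may assume that $Z$ has a component in $X_\infty$, since otherwise
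Theorem~\ref{main} applies. Put $r=d^{c_\infty}\deg X$. Let $\rho$ be
the asserted bound and $\phi$ the $\rho$-homogenization of $\Phi$, so
that $z_0^{\mu r}$ divides $\phi$.

We first separate the zeros in $V$ from those at infinity. The closed
set
\[
T=(Z\cap X^0)\cup(\overline{Z\cap V}\cap X_\infty)
\]
has codimension at least $m+1$. Let $U=X\setminus T$. Then $Z\cap U$ is
the disjoint union of two closed subschemes of $U$, one contained in
$V$, and the other, $Z''$, supported in $X_\infty\setminus X^0$. By
\eqref{serre}, $\Ok_X$ has depth at least $m+1$ at every point of $T$.
The cohomology of a vector bundle with supports in $T$ therefore
vanishes in degrees at most $m$, \cite[Theorem~3.8]{Har}, and so
$H^i(X,K_k)=H^i(U,K_k)$ for $i<m$.

Since $Z''$ lies in the smooth locus, Hironaka's theorem, \cite{Hir},
provides a composition $\pi\colon Y\to U$ of blow-ups, with smooth
centres lying over $Z''$, such that the ideal of $Z''$ becomes
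$\Ok_Y(-E)$ for an effective Cartier divisor $E$. Such blow-ups satisfy
$\pi_*\Ok_Y=\Ok_U$ and $R^i\pi_*\Ok_Y=0$ for $i>0$. With
$C_\bullet=\pi^*K_\bullet$, the projection formula thus gives
\begin{equation}\label{same}
H^i(Y,C_k)=H^i(X,K_k),\qquad i<m.
\end{equation}
In particular $H^k(Y,C_{k+1})=0$ for all $k\ge1$, by
Lemma~\ref{vanish}.

Define a subcomplex of $C_\bullet$ by
\[
C'_k=C_k\bigl(-(\mu-k)E\bigr)\quad\text{for }k\le\mu,\qquad
C'_k=C_k\quad\text{for }k>\mu.
\]
Outside $E$ it is the Koszul complex on $U\setminus Z''$, which is
exact in positive degrees by Lemma~\ref{depth}. Near a point of $E$ we
have $\pi^*f_j=sf'_j$, where $s$ is an equation for $E$ and the $f'_j$
have no common zero. Division of $C'_k$ by $s^{\mu-k}$ identifies
$C'_\mu\to\cdots\to C'_0$ with the corresponding part of the Koszul
complex of the $f'_j$, which is exact. Hence $\delta C'_1=C'_0$ near
$E$. Moreover $\Hs_k(C'_\bullet)=0$ for $k\ge1$, except possibly when
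$m>n$ and $k\ge n$. In that case the sheaf is supported on $E$, and
$\dim E<k$. Thus $H^k(Y,\Hs_k(C'_\bullet))=0$ for all $k\ge1$.

Next we check that $\pi^*\phi$ is a section of $\delta C'_1$. Outside
$E$, all common zeros of the $\pi^*f_j$ lie over $V$, where $\Phi$ is
in $(F_j)$. Near $E$ it suffices to show that $s$ divides
$\pi^*z_0^r$. If a distinguished variety $Z_i$ meets $Z''$, then
$Z_i\cap U\subset Z''$ by irreducibility, so $Z_i\subset X_\infty$. By
Lemma~\ref{mult}, $\nu^*z_0^r$ then vanishes to order at least $r_i$
along $W_i$. As $X_+$ is normal, $\nu^*z_0^r$ belongs to
$\J\cdot\Ok_{X_+}$ near $\nu^{-1}(Z'')$. Near $E$ the variety $Y$ is
smooth and $\J\cdot\Ok_Y=(s)$, so $\pi$ factors through $\nu$ there.
Hence $s$ divides $\pi^*z_0^r$.

Lemma~\ref{chase} now gives $\pi^*\phi=\delta q$ with
$q\in H^0(Y,C_1)$. By \eqref{same} with $i=0$ and Lemma~\ref{vanish},
this means that $\phi=\sum f_jq_j$ on $X$ for forms $q_j$ of degree
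$\rho-d$. It remains to set $z_0=1$.
\end{proof}

\begin{remark}\label{sat}
For arbitrary $F_j$, with $d_j=\deg F_j$, \cite[Theorem~1.5]{AW} says
that a bound $\deg(F_jQ_j)\le\max(\deg\Phi,b)$, with $b$ independent of
$\Phi$, holds if and only if $Z$ has no associated point in $X_\infty$.
For completeness we include a proof; the first half is essentially that
of \cite[Remark~6.2]{AW}.

Let $I=J_X+(f_1,\ldots,f_m)\subset S$ and let $I'$ be its saturation.
The two ideals agree in degrees at least $\reg I$. For
$\rho\ge\deg\Phi$, equation \eqref{div} has a solution with
$\deg(F_jQ_j)\le\rho$ exactly when the $\rho$-homogenization of $\Phi$
is in $I$.

If $Z$ has no associated point in $X_\infty$, then $z_0$ is not a zero
divisor on $S/I'$. Every homogenization of a member $\Phi$ of $(F_j)$
is then in $I'$, so $b=\reg I$ works. Otherwise $z_0$ lies in an
associated prime $\p=(I':\psi)\ne\m$, where $\psi$ is a form. Choose a
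linear form $\lambda\notin\p$. For all large $k$ we have
$\lambda^k\psi\notin I$ and $z_0\lambda^k\psi\in I$. The
dehomogenizations of these forms belong to $(F_j)$ on $V$, and they
violate the bound for any given $b$.
\end{remark}

\end{document}
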